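# A short proof of Das's theorem on box spaces and uniform measure equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das proved that finitely generated groups with coarsely equivalent box spaces are uniformly measure equivalent, and that a coarse embedding of box spaces gives a uniform measured embedding of the groups. We prove both statements by one short construction. In the product of two finite quotients we mark the graph of the given map and the graph of a nearest-point projection. In a limit of counting measures, these two graphs become the two fundamental domains. The only theorem used is Carathéodory's extension theorem.

## 1. The theorem

Let $G$ be a group with a finite symmetric generating set and word length $|\cdot|$, and put $G_{\le r}=\{g:|g|\le r\}$. Let $(G_n)$ be a decreasing sequence of finite-index normal subgroups with trivial intersection. We let $G$ act on $X_n=G/G_n$ by $g\cdot x=xg^{-1}$, and from now on write $gx$ for this action. The Cayley graph metric of $X_n$ is
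$$d(x,x')=\min\{|g| : gx=x'\}.$$
Each $g\ne1$ acts on $X_n$ without fixed points for all large $n$.

The *box space* $\square G$ is $\bigsqcup_n X_n$, with any metric that extends these metrics and satisfies $d(X_n,\square G\setminus X_n)\to\infty$. In particular, its bounded subsets are finite. We use the same notation for a second group $H$ and a box space $\square H=\bigsqcup_m Y_m$.

A map $F:\square G\to\square H$ is a *coarse embedding* if there is a non-decreasing $\rho:[0,\infty)\to[0,\infty)$ such that, for all $x,x'$,
$$d(Fx,Fx')\le\rho\big(d(x,x')\big),\qquad d(x,x')\le\rho\big(d(Fx,Fx')\big).\tag{$*$}$$
From the usual control functions $\rho_\pm$ one gets $\rho(r)=\max\big(\rho_+(r),\ \sup\{t:\rho_-(t)\le r\}\big)$. A coarse embedding is a *coarse equivalence* if its image is $c$-dense for some $c$, meaning that every point is within distance $c$ of a point of the image.

A *coupling* of $G$ and $H$ is a standard Borel space $\Omega$ with a nonzero $\sigma$-finite measure $\mu$, commuting free measure-preserving actions of $G$ and $H$, and Borel fundamental domains $D_G,D_H$:
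$$\Omega=\bigsqcup_{g\in G}gD_G=\bigsqcup_{h\in H}hD_H .$$
Following Shalom [9] and Das [3], the coupling is called:

- a *UME-embedding* of $G$ into $H$ if $\mu(D_H)<\infty$ and each $gD_H$ is covered by finitely many $H$-translates of $D_H$;
- a *uniform measure equivalence* (UME) if, in addition, $\mu(D_G)<\infty$ and each $hD_G$ is covered by finitely many $G$-translates of $D_G$.

**Theorem** (Das [3, Theorem 1.1]). *If $\square G$ coarsely embeds into $\square H$, then there is a UME-embedding of $G$ into $H$. If $\square G$ and $\square H$ are coarsely equivalent, then $G$ and $H$ are uniformly measure equivalent.*

## 2. Earlier proofs, and what is new

Khukhro and Valette [8] showed that groups with coarsely equivalent box spaces are quasi-isometric. The known approaches to the measured statement are as follows.

- **Das [3]** works in the Gromov–Shalom space of coarse maps $G\to H$. He takes a Gromov–Hausdorff limit of finite spaces of maps, and transports measures to it by almost equivariant almost isometries. To obtain the second fundamental domain, he replaces $H$ by $H\times M$ with $M$ finite and applies a construction of Shalom [9]. He then removes $M$ by composing couplings.
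- **Alekseev and Finn-Sell [1]** extend the equivalence statement to sofic approximations. They build a Morita equivalence between coarse groupoids over Stone–Čech boundaries, and then construct a measure on it.
- **Carderi, Gaboriau and de la Salle [2, Introduction]** indicate, without details, a related statement for ultraproducts of measured groupoids.
- **Delabie, Koivisto and Tessera [5]** construct quantitative couplings from much more general maps between sofic approximations. They lift these maps locally to approximate cocycles with values in $H$, and pass to a limit using Loeb measure.
- **Delabie and Khukhro [4]** use coarse fundamental groups to obtain the stronger conclusion of commensurability. Their result concerns coarse equivalences and finitely presented groups, so it does not cover the theorem above.

What is new here is the proof. Like [1, 3, 5], it takes a limit of counting measures. The simplification is to write down the whole coupling, with both fundamental domains, *before* taking the limit, on the finite set $X_n\times Y_n$.

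There the two actions already commute and preserve counting measure exactly. The other properties of a coupling reduce to four relations between translates of two subsets, and these relations pass unchanged to the limit. No map is lifted to the groups, and there are no error terms. We need no cocycles, groupoids, ultrafilters, measurable selection or auxiliary finite group. The limit is a standard Borel space by construction, and the same construction handles embeddings and equivalences.

Step 0 below is a standard reduction (compare [8] and [3, §2.3]), which we prove for completeness. The coding in Step 2 is that of Furstenberg's correspondence principle [7], normalised so that the total mass may be infinite. We quote one result.

**Carathéodory's extension theorem** [6, Theorem 1.14]. *Let $\mu$ be a countably additive $[0,\infty]$-valued function on an algebra of sets $\mathcal C$, with $\mu(\emptyset)=0$. Then*
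$$E\mapsto\inf\Big\{\sum_{i=1}^\infty\mu(E_i):E_i\in\mathcal C,\ E\subseteq\bigcup_iE_i\Big\}$$
*is a measure on the $\sigma$-algebra generated by $\mathcal C$, and it extends $\mu$.*

## 3. Proof of the theorem

Let $F:\square G\to\square H$ satisfy $(*)$. By the *equivalence case* we mean that the image of $F$ is also $c$-dense.

### Step 0. Restriction to components

The fibres of $F$ are bounded, hence finite. So each $Y_m$ meets $F(X_n)$ for only finitely many $n$. For large $n$, therefore, $F(X_n)$ meets only components that are at distance more than $\rho(1)$ from all other components. Since $X_n$ is a connected graph, $F(X_n)$ lies in a single component $Y_{m(n)}$, and $m(n)\to\infty$.

In the equivalence case, take $n$ so large that also $d(X_n,\square G\setminus X_n)>\rho(2c+1)$. Let $y,y'\in Y_{m(n)}$ be adjacent, with $d(Fx,y)\le c$ for some $x\in X_n$. Choose $x'\in\square G$ with $d(Fx',y')\le c$. Then $d(x,x')\le\rho(2c+1)$, so $x'\in X_n$. As $Y_{m(n)}$ is connected, it follows that $F(X_n)$ is $c$-dense in $Y_{m(n)}$.

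Discard finitely many $n$, rename $Y_{m(n)}$ as $Y_n$, and let $f_n:X_n\to Y_n$ be the restriction of $F$. Since $m(n)\to\infty$, each $h\ne1$ still acts on $Y_n$ without fixed points for all large $n$.

### Step 1. Two graphs

For $y\in Y_n$, let $p_n(y)$ be a point $x\in X_n$ that minimises $d(f_n(x),y)$. Let $\Gamma=G\times H$ act coordinatewise on $X_n\times Y_n$, and put
$$A_n=\{(x,f_n(x)):x\in X_n\},\qquad B_n=\{(p_n(y),y):y\in Y_n\}.$$
For each $g\in G$ and $h\in H$, the following hold for all large $n$:
$$gA_n\subseteq H_{\le\rho(|g|)}\,A_n,\tag{1}$$
$$hA_n\subseteq G_{\le\rho(2|h|)}\,B_n,\tag{2}$$
$$hA_n\cap A_n=\emptyset\ \text{ if }h\ne1,\qquad gB_n\cap B_n=\emptyset\ \text{ if }g\ne1,\tag{3}$$
$$B_n\subseteq H_{\le c}\,A_n\quad\text{in the equivalence case.}\tag{4}$$

To check them, note that by the definition of the metrics,
$$H_{\le r}A_n=\{(x,y):d(f_n(x),y)\le r\},\qquad G_{\le r}B_n=\{(x,y):d(x,p_n(y))\le r\}.$$

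Relation (1) says that $d(f_n(gx),f_n(x))\le\rho(|g|)$, which holds by $(*)$.

For (2), let $(x,y)\in hA_n$. Then $f_n(x)$ is within $|h|$ of $y$, and by minimality so is $f_n(p_n(y))$. Hence $d(x,p_n(y))\le\rho(2|h|)$ by $(*)$.

Relation (3) holds as soon as $h$ has no fixed point in $Y_n$ and $g$ has none in $X_n$. Relation (4) says that $f_n(X_n)$ is $c$-dense in $Y_n$.

### Step 2. The limit

Let $K=\{0,1\}^\Gamma\times\{0,1\}^\Gamma$ be the compact metrisable space of pairs $(a,b)$ of subsets of $\Gamma$, with the action $\gamma(a,b)=(\gamma a,\gamma b)$. The map
$$\pi_n:X_n\times Y_n\to K,\qquad \pi_n(z)=\big(\{\gamma:z\in\gamma A_n\},\ \{\gamma:z\in\gamma B_n\}\big)$$
is $\Gamma$-equivariant. It pulls the clopen sets $\hat A=\{(a,b):1\in a\}$ and $\hat B=\{(a,b):1\in b\}$ back to $A_n$ and $B_n$.

There are only countably many clopen sets $E\subseteq K$. Pass to a subsequence along which
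$$\mu(E)=\lim_n\frac{|\pi_n^{-1}(E)|}{|X_n|}\in[0,\infty]$$
exists for all of them. The function $\mu$ is finitely additive and $\Gamma$-invariant, and $\mu(\hat A)=1$. It is also countably additive, because by compactness a partition of a clopen set into nonempty clopen sets is finite. By Carathéodory's theorem, $\mu$ extends to a Borel measure on $K$. The formula for the extension shows that it is $\Gamma$-invariant.

Let $N$ be the union of all clopen null sets. It is open, invariant and null. Put $A=\hat A\setminus N$ and $B=\hat B\setminus N$.

*Relations (1)–(4) hold with $A,B$ in place of $A_n,B_n$.* Indeed, each of them says that a certain clopen set, such as $g\hat A\setminus H_{\le\rho(|g|)}\hat A$ or $h\hat A\cap\hat A$, has empty preimage under $\pi_n$ for all large $n$. That set is therefore null, and so it is contained in $N$.

### Step 3. The coupling

Let $\Omega=HA$. This is a Borel subset of $K$, and it is $\Gamma$-invariant by (1). By (2) we have $\Omega\subseteq GB$. So (3) gives
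$$\Omega=\bigsqcup_{h\in H}hA=\bigsqcup_{g\in G}g(B\cap\Omega).$$
Thus both groups act freely on $\Omega$, with fundamental domains $D_H=A$ and $D_G=B\cap\Omega$. Since $\mu(A)=1$, the measure on $\Omega$ is nonzero and $\sigma$-finite. By (1), $(\Omega,\mu)$ is a UME-embedding of $G$ into $H$.

In the equivalence case, (4) gives $D_G=B$ and $\mu(B)\le|H_{\le c}|<\infty$. By (4) and (2), every $h\in H$ satisfies
$$hB\subseteq H_{\le c+|h|}\,A\subseteq G_{\le\rho(2c+2|h|)}\,B .$$
So $(\Omega,\mu)$ is a uniform measure equivalence. $\qquad\blacksquare$

## 4. Complements

The proof is complete. This section shows that the construction also yields the additional information obtained in [3], and the sofic version in [1].

**Topology.** The set $\Omega$ is open in the compact space $K\setminus N$, so it is locally compact, and the actions on it are continuous. The domain $D_H$ is compact and open in $\Omega$. The domain $D_G$ is clopen in $\Omega$, and compact in the equivalence case. So $\Omega$ is also a topological coupling, as in [3].

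**Coboundedness and index.** In the equivalence case, each fundamental domain is covered by finitely many translates of the other, by (4) and by (2) with $h=1$. Since $|B_n|=|Y_n|$, we have
$$\mu(D_G)/\mu(D_H)=\lim_n|Y_n|/|X_n|$$
along the chosen subsequence. Compare the formula for compression constants indicated in [2].

**Nested fundamental domains.** For his application to cohomological dimension, Das notes that one can arrange $D_{H\times M}\subseteq D_G$ after replacing $H$ by $H\times M$, for some finite group $M$.

In our construction, if the maps $f_n$ are injective, then $p_n\circ f_n=\mathrm{id}$. Hence $A_n\subseteq B_n$, and so $A\subseteq B$. In general, each fibre of $f_n$ has at most $k=|G_{\le\rho(0)}|$ points. Label the points of each fibre by distinct elements of $M=\mathbb Z/k\mathbb Z$, and add all of $M$ to the generating set. This gives injective maps $X_n\to Y_n\times M$. Steps 1–3 apply to these maps with $\rho+1$ and $c+1$, and give the required inclusion.

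**Sofic approximations.** Let $\tilde G$ be the free group on the generating set of a finitely generated group $G$. Call $w\in\tilde G$ a *relator* if it is trivial in $G$. A connected *sofic approximation* of $G$ is a sequence of finite transitive $\tilde G$-sets $X_n$ in which the proportion of points fixed by $w$ tends to $1$ if $w$ is a relator, and to $0$ otherwise. Metrise $\bigsqcup X_n$ as in Section 1, using $\tilde G$.

**Proposition** (Alekseev–Finn-Sell [1]). *If $G$ and $H$ have coarsely equivalent connected sofic approximations, then they are uniformly measure equivalent.*

*Proof.* Carry out the constructions of Steps 0–2 with $\Gamma=\tilde G\times\tilde H$. The proofs of (1), (2) and (4) are unchanged. So $\Omega=\tilde HA$ is $\Gamma$-invariant and contains $B$.

The fibres of $f_n$ have diameter at most $\rho(0)$, and $p_n^{-1}(x)$ lies in the $c$-ball about $f_n(x)$. So all these fibres have at most $k$ points, for some $k$ independent of $n$. It follows that $|Y_n|\le k|X_n|$, and that both coordinate projections are at most $k$-to-one on each translate $\gamma A_n$ or $\gamma B_n$.

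Fix $\gamma\in\Gamma$, and fix $w$ in $\tilde G$ or $\tilde H$. By the preceding bounds, $w$ moves only $o(|X_n|)$ points of $\gamma A_n\cup\gamma B_n$ if it is a relator, and fixes only $o(|X_n|)$ of them otherwise.

For non-relators $h$ and $g$, the intersections in (3) consist of points fixed by $h$ and $g$ respectively. They therefore have size $o(|X_n|)$, and (3) holds for $A$ and $B$.

Now let $w$ be a relator and let $E\subseteq\gamma\hat A$ be clopen. The set $\pi_n^{-1}(E\setminus w^{-1}E)$ consists of points of $\gamma A_n$ moved by $w$. Hence $E\setminus w^{-1}E\subseteq N$. If some $\omega\in\Omega$ had $w\omega\ne\omega$, we could choose $\gamma$ and $E$ with $\omega\in E$ and $w\omega\notin E$. Then $\omega\in N$, a contradiction.

So the action on $\Omega$ factors through $G\times H$, and Step 3 applies. $\qquad\blacksquare$
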